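# Distribution of the spin conductivity in random singlet chains: from Lévy statistics to a self-averaging metal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The low-frequency distribution of the zero-temperature spin conductivity of the random XX chain is derived from the microscopic Hamiltonian, with all errors controlled. For length $L\gg\Gamma^2$, where $\Gamma=\ln(\Omega_0/\omega)$, it is an explicit universal law with one parameter, proportional to $L/\Gamma^3$. For $\Gamma^2\ll L\ll\Gamma^3$ it is a Lévy law. With lines of logarithmic width $\Lambda$, the typical conductivity is then $(e^{\gamma_E}/9)\Lambda L/\Gamma^2$ at any disorder strength. For $L\gg\Gamma^3$ the typical and average values coincide and diverge as $\Gamma$. The reported insulating behavior of the typical conductivity is therefore a finite-size effect. Within the strong-disorder renormalization group, the results extend to XXZ and spin-1 chains.

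## I. INTRODUCTION

Many random antiferromagnetic chains have a random singlet ground state, in which excitations of energy $\omega$ extend over lengths of order $\Gamma^{1/\psi}$. The strong-disorder renormalization group (SDRG) gives $\psi=1/2$ for spin 1/2 [1]. With this method, Damle, Motrunich and Huse predicted a spin conductivity that diverges as $\Gamma$, and stated that it self-averages in the thermodynamic limit [2,3].

Faria, Quito, Getelina, Hoyos and Miranda [4] re-examined this prediction. They estimated the relative standard deviation as $(\Gamma^{1+1/\psi}/L)^{1/2}$ and computed the distribution numerically. From their data they concluded that the ratio of typical to average conductivity vanishes as $L\to\infty$ at fixed frequency, so that these chains are insulators. They did not obtain the distribution or the typical value analytically.

Rigorous work on the equivalent hopping model covers the Dyson singularity and the lowest eigenvalues [5], the related spectrum of Sinai's walk [6], and the two-center shape of the lowest eigenstate together with logarithmic wave-packet spreading [7]. The conductivity requires more: the joint statistics of energies and matrix elements at a resolution of order one in $\ln\omega$.

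This work supplies those statistics for the XX chain. With the line shape of Ref. [4], the outcome is as follows.

| Length | Law of $\sigma$ | Typical value |
|---|---|---|
| $L\sim\Gamma^2$ | not determined here | of order 1 |
| $\Gamma^2\ll L\ll\Gamma^3$ | Lévy, index 1/2 | $(e^{\gamma_E}/9)\Lambda L/\Gamma^2$ |
| $L\sim\Gamma^3$ | Eq. (19) | the fraction (21) of the average |
| $L\gg\Gamma^3$ | concentrated | the average |

Here $\gamma_E$ is Euler's constant. The first row accounts for the suppression observed in Ref. [4]. The last row contradicts the conclusion drawn there for $L\to\infty$.

Section II defines the model. Section III gives an exact version of the SDRG, which Sec. IV applies to the Kubo formula. Section V states and proves the main result. Section VI treats other chains and is the only part that relies on the usual SDRG approximation. Section VII concludes, and three appendices contain the technical proofs.

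## II. MODEL

Consider an open spin-1/2 chain of even length $L$, in units $\Omega_0=1$:

$$H=\sum_{j=1}^{L-1}J_j\left(S^x_jS^x_{j+1}+S^y_jS^y_{j+1}\right),\qquad J_j=e^{-\zeta_j}.\tag{1}$$

The $\zeta_j>0$ are independent and identically distributed (i.i.d.), with variance $v$. Their law has no atoms, and $\mathbb Ee^{\theta\zeta}<\infty$ for some $\theta>0$. The uniform couplings of Ref. [4] are included, with $v=1$.

The total spin current is $\tau=i[H,\mathcal X]$, where $\mathcal X=\sum_jjS_j^z$. Writing the excitation energies as $E_m=e^{-\Gamma_m}$, the Kubo formula reads

$$\frac1{\omega L}\sum_{m\ne0}|\langle m|\tau|0\rangle|^2\delta(\omega-E_m)=\frac1L\sum_{m\ne0}|\langle m|\mathcal X|0\rangle|^2\delta(\Gamma_m-\Gamma).$$

The Jordan–Wigner transformation and a choice of signs give free fermions with one-particle Hamiltonian $h/2$, where $h_{j,j+1}=h_{j+1,j}=(-1)^{j+1}J_j$. Let $\epsilon_a$ be the eigenvalues of $h$, and let $x$ be the position operator. The absorption lines form the measure

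$$\mu(f)=\sum_{m\neq0}|\langle m|\mathcal X|0\rangle|^2f(\Gamma_m-\Gamma)=\sum_{\epsilon_a>0>\epsilon_b}|x_{ab}|^2f\Big(\ln\frac{2\omega}{\epsilon_a-\epsilon_b}\Big).\tag{2}$$

The lines are broadened with the modified Lorentzian of Ref. [4], of fixed width $\Lambda$:

$$\sigma=\frac{\mu(\varphi)}L,\qquad \varphi(s)=\frac{\Lambda/\pi}{s^2+\Lambda^2}\left[1+\frac{\max(s,0)}{\Gamma}\right]^{-2}.\tag{3}$$

Reference [4] replaces $\Lambda/\pi$ by a normalization that depends on $\Gamma_m$. Any prefactor that stays between positive constants and tends to $\Lambda/\pi$ as $\Gamma_m\to\infty$ gives the same results. The average and typical values are $\sigma_{\rm av}=\mathbb E\sigma$ and $\sigma_{\rm typ}=\exp\mathbb E\ln\sigma$.

Since $[\mathcal X,[\mathcal X,H]]=H$, the energy-weighted sum of the lines equals $-\langle0|H|0\rangle/2$. A dimer trial state and the bound $\|H\|\le L/2$ give

$$\frac14\sum_{j\ \rm odd}J_j\le\sum_mE_m|\langle m|\mathcal X|0\rangle|^2\le\frac L4.\tag{4}$$

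Below, $\Gamma$ is large, and $c$, $C$, $C_k$ are positive constants independent of $\Gamma$, $L$ and the window size $w$ introduced later. The symbol $\simeq$ means that a ratio tends to one, and $\Rightarrow$ denotes convergence in law. The average of $F$ restricted to an event $\mathcal A$ is written $\mathbb E[F;\mathcal A]$.

## III. AN EXACT FORM OF THE SDRG METHOD

The SDRG is known to select the extrema of a random walk [8], and trial states on the valleys of that walk were used in Ref. [6]. Applied to $h^{-1}$, these ideas give an identity.

Define $V_1=0$ and $V_{j+1}=V_j+(-1)^{j+1}\zeta_j$. Multiplication by $h$ shows that the nonzero entries of $G=h^{-1}$ are

$$G_{ki}=G_{ik}=e^{V_k-V_i},\qquad i\ \text{odd},\quad k\ \text{even},\quad i<k.\tag{5}$$

Fix a depth $D$ and set $T_0=1$. For odd $\alpha$, let $T_\alpha$ be the first site at which $V$ exceeds its minimum since $T_{\alpha-1}$ by at least $D$, and let $p_\alpha$ be the position of that minimum. For even $\alpha$, do the same with $-V$. Then $p_\alpha$ has the parity of $\alpha$.

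Setting $V_0=+\infty$ and $V_{L+1}=-\infty$ ends the construction with an even number $N$ of points. They are the *$D$-extrema*: the sites on both sides of which $V$ departs by $D$ before crossing its value there. This description is symmetric under reflection of the chain. Put $p_0=0$ and $p_{N+1}=L+1$.

The path from $p_\alpha$ to $p_{\alpha+1}$ is called slope $\alpha$. It has length $\ell_\alpha$ and height $B_\alpha\ge D$. A rising slope contains no fall of size $D$, and a falling slope contains no such rise.

The *cell* $\mathcal C_\alpha$ consists of the sites in $(p_{\alpha-1},p_{\alpha+1})$ with the parity of $\alpha$. On it, define the orbital

$$\phi_\alpha(j)=Z_\alpha^{-1/2}e^{-|V_j-V_{p_\alpha}|},\qquad Z_\alpha=\sum_{j\in \mathcal C_\alpha}e^{-2|V_j-V_{p_\alpha}|}\ge1.\tag{6}$$

The cells are disjoint. The orbitals are therefore orthonormal, and $x$ has no matrix elements between different orbitals. Let $\Pi$ project onto their span, and put $\bar x_\alpha=\langle\phi_\alpha|x|\phi_\alpha\rangle$ and $d_\alpha=\bar x_{\alpha+1}-\bar x_\alpha$.

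Define $\tilde G$ by Eq. (5), with the condition $i<k$ replaced by the condition that $i\in\mathcal C_\alpha$ and $k\in\mathcal C_\beta$ for some $\alpha<\beta$. Then $\tilde G=\Pi\tilde G\Pi$. In the orbital basis, $\tilde G$ has the form (5) with the landscape $V_{p_\alpha}+\frac12(-1)^\alpha\ln Z_\alpha$. It is thus the inverse of a chain $\tilde h$ of $N$ orbitals with couplings $e^{-\tilde\zeta_\alpha}$, where

$$\tilde\zeta_\alpha=B_\alpha+\tfrac12\ln(Z_\alpha Z_{\alpha+1}).\tag{7}$$

The two ordering conditions disagree only if $k<i$ inside a rising slope, or $i<k$ inside a falling slope. In both cases $V_k-V_i<D$. Hence

$$G=\tilde G+R,\qquad |R_{ki}|\le e^{D},\tag{8}$$

and $R$ is block diagonal over the intervals $(p_\alpha,p_{\alpha+1})$.

For the statistics, continue the couplings to a half-line and call its extrema $p^\infty_\alpha$. Then $p_\alpha=p^\infty_\alpha$ for $\alpha<N$, and $p_\alpha\le p^\infty_{\alpha+1}$ for $\alpha\le N+1$. Appendix A proves that the half-line slopes $\alpha\ge1$ are i.i.d. up to sign and independent of $p_1^\infty$.

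It also proves the following estimates. Let $\ell_\alpha^*=\ell_{\alpha-1}+\ell_\alpha+\ell_{\alpha+1}$, which bounds $|d_\alpha|$. For $\alpha\ge2$, $k\ge0$ and any unit interval $I$,

$$\mathbb E\ell_\alpha\simeq D^2/v,\qquad \mathbb E\ell_\alpha^k+\mathbb E(p_1^\infty)^k\le C_kD^{2k},\tag{9}$$

$$\mathbb E[\ell_\alpha^k;B_\alpha\in I]+\mathbb E[(\ell^*_\alpha)^k;\tilde\zeta_\alpha\in I]\le C_kD^{2k-1}.\tag{10}$$

If $D\to\infty$ with $\ln^2D\le u=o(D)$, and $F$ is Lipschitz with compact support, then

$$D\,\mathbb EF\big(\tilde\zeta_\alpha-D-u,\;vd_\alpha/D^2\big)\to\int ds\,\mathbb EF(s,Y).\tag{11}$$

The variable $Y$ has Fisher's law for the length of a decimated bond [1]:

$$\mathbb Ee^{-\lambda Y}=\frac{\sqrt{2\lambda}}{\sinh\sqrt{2\lambda}},\qquad \mathbb EY=\frac13,\quad\mathbb EY^2=\frac7{45},\quad\mathbb EY^4=\frac{127}{1575}.\tag{12}$$

## IV. RENORMALIZATION OF THE KUBO FORMULA

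Take a smooth function $0\le f\le1$ supported in $[-1,1]$, and put $f_w(s)=f(s/w)$. The window satisfies $1\le w\le c_0\Gamma$. Choose

$$D=\Gamma-M,\qquad M=K(w+\ln^2\Gamma),$$

where $K$ is a large constant and $c_0$ is then taken small. Note that $M^2\le Cw\Gamma$, and that $M^2=o(w\Gamma)$ if $w=o(\Gamma)$.

Call bond $\alpha$ of $\tilde h$ *active* if $B_\alpha\le\Gamma+M$. On the half-line these events are independent and, by Eq. (10), have probability at most $CM/\Gamma$. Deleting the inactive bonds breaks $\tilde h$ into clusters. An isolated active bond contributes

$$A_\alpha=\tfrac14d_\alpha^2\,f_w(\tilde\zeta_\alpha-\Gamma)$$

to Eq. (2). This quantity vanishes for inactive bonds.

Appendix B shows that the true measure obeys

$$-\mathcal E\le\mu(f_w)-\sum_{\alpha\ \rm isolated}A_\alpha\le\mathcal E+\sum_{\rm long\ clusters}n\,\Delta^2,\qquad\mathbb E\mathcal E\le CL\Gamma^{-10},\tag{13}$$

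with $\mathcal E\ge0$. A long cluster has at least two bonds, $n$ is its number of orbitals, and $\Delta$ is its diameter in lattice sites. No upper bound on $L$ is needed.

Introduce

$$\rho=vL/\Gamma^3,\qquad \bar N=\lfloor L/\mathbb E\ell_\alpha\rfloor,\qquad\mu_w=\mu([-w,w]).$$

The parameter $\rho$ is the mean number of singlets per unit of $\ln\omega$. Appendix C derives four consequences of Eq. (13). For every $L$,

$$\mathbb E\mu_w\le C\left[Lw\Gamma+\Gamma^2\min(L,\Gamma^2)\right],\tag{14}$$

$$\mathbb P(\mu_w<cLw\Gamma)\le C/(\rho w)+C\Gamma^{-10}.\tag{15}$$

If $L\ge a\Gamma^2$ for a fixed $a>0$, then

$$\mathbb P(\mu_w>1)\le C(\rho w)^{1/4}.\tag{16}$$

Finally, if $w=o(\Gamma)$ and $\rho w$ is bounded away from zero, then

$$\mathbb E\Big|\mu(f_w)-\sum_{\alpha=2}^{\bar N}A_\alpha\Big|=o(Lw\Gamma),\tag{17}$$

where the $A_\alpha$ are now those of the half-line.

## V. THE CONDUCTIVITY DISTRIBUTION

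### A. Main result

Let

$$\sigma_0=\frac{7\,\Gamma}{180\,v},\qquad g=\pi\Lambda\rho=\frac{\pi\Lambda vL}{\Gamma^3}.\tag{18}$$

The first quantity is the SDRG average of Refs. [2,3]. Take Poisson points $t_i$ of density $g/\pi$ on the real line and independent copies $Y_i$ of $Y$. Define

$$\mathcal S_g=\frac{45}{7g}\sum_i\frac{Y_i^2}{1+t_i^2},\qquad \mathcal S_\infty=1,\qquad\Phi(g)=\exp\mathbb E\ln\mathcal S_g.\tag{19}$$

**Theorem.** *Let $\omega\to0$, and let $L\ge a\Gamma^2$ depend on $\omega$ in any way.*

**(a)** *If $g\to g_0\in(0,\infty]$, then*

$$\sigma/\sigma_0\Rightarrow\mathcal S_{g_0},\qquad\sigma_{\rm av}\simeq\sigma_0,\qquad\sigma_{\rm typ}/\sigma_{\rm av}\to\Phi(g_0).$$

**(b)** *If $g\to0$ and $L/\Gamma^2\to\infty$, then, with $\xi$ a standard normal variable,*

$$\frac{\Gamma^2\sigma}{\Lambda L}\Rightarrow\frac1{18\,\xi^2},\qquad\sigma_{\rm typ}\simeq\frac{e^{\gamma_E}}9\,\frac{\Lambda L}{\Gamma^2}.$$

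**(c)** *In all cases, $c\le\sigma_{\rm typ}/\min(\Gamma,L/\Gamma^2)\le C$.*

The next three subsections give the proof.

### B. Poisson statistics of the lines

Let $w=o(\Gamma)$, so that $\bar N\simeq\rho\Gamma$. Summing Eq. (11) across the window with a partition of unity gives

$$\frac\Gamma w\,\mathbb EF\Big(\frac{\tilde\zeta_\alpha-\Gamma}w,\frac{vd_\alpha}{\Gamma^2}\Big)\to\int ds\,\mathbb EF(s,Y).$$

By Eq. (10), this holds for every continuous $F(s,y)$ that vanishes for $|s|\ge1$ and grows at most polynomially in $y$. In particular,

$$\bar N\,\mathbb EA_\alpha\simeq Lw\sigma_0\int f,\qquad\mathbb EA_\alpha^2\le Cw\Gamma^7.$$

Each $A_\alpha$ depends on three consecutive slopes, so the relative variance of $\sum_\alpha A_\alpha$ is at most $C/(\rho w)$. By Eq. (17), the average of $\mu(f_w)/(Lw\sigma_0)$ tends to $\int f$ whenever $\rho w\ge c$. If $\rho w\to\infty$, the ratio itself tends to $\int f$ in probability.

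Now let $\rho w$ have a finite positive limit, and put $A'_\alpha=4v^2A_\alpha/\Gamma^4$. Omit two of every $b$ consecutive terms. This removes a fraction $2/b$ of the mean and leaves independent blocks. Two given terms are both nonzero with probability at most $C(M/\Gamma)^2=o(w/\Gamma)$. For one block, therefore,

$$1-\mathbb Ee^{-\lambda\sum A'_\alpha}=(b-2)\,\mathbb E(1-e^{-\lambda A'_\alpha})+o(w/\Gamma).$$

Multiply the Laplace transforms of the blocks, take $\omega\to0$ and then $b\to\infty$, and use Eq. (17):

$$-\ln\mathbb Ee^{-4\lambda v^2\mu(f_w)/\Gamma^4}\to(\lim\rho w)\int ds\,\mathbb E\big[1-e^{-\lambda Y^2f(s)}\big].$$

This is the Laplace functional of Poisson lines with density $\rho$ in $\ln\omega$ and weights $\Gamma^4Y^2/4v^2$.

### C. Limit laws

Let $\sigma_{>w}$ be the contribution of $|s|>w$ to Eq. (3). For $w<|s|\le c_0\Gamma$, sum Eq. (14) over dyadic windows, using $\varphi(s)\le C/s^2$.

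For $|s|>c_0\Gamma$, apply Eq. (14) at other frequencies $\Gamma'$ with windows $c_0\Gamma'$, and use Eq. (4) for bounded $\Gamma_m$. This bounds the mean weight of all lines with $\Gamma_m\le\Gamma'$ by $CL\Gamma'^2$. In this range $\varphi\le C\Gamma^2/\max(\Gamma,\Gamma_m)^4$, so these lines add at most a constant to $\mathbb E\sigma$. Altogether,

$$\mathbb E\sigma_{>w}\le C\Gamma\Big(\frac1w+\frac1{\rho w^2}\Big),\qquad\mathbb E\sigma\le C\Gamma\Big(1+\frac1\rho\Big).\tag{20}$$

In case (a), cut $\varphi$ off smoothly at a fixed $w$ and apply Sec. V B. By Eq. (20), the omitted part of $\sigma/\sigma_0$ has mean $O(1/w)$. Letting $w\to\infty$ and substituting $s=\Lambda t$ gives $\sigma/\sigma_0\Rightarrow\mathcal S_{g_0}$ and $\sigma_{\rm av}\simeq\sigma_0$.

In case (b), keep only the range $1/b\le\rho|s|\le b$, again with a smooth cutoff. The outer lines contribute $O(\rho\Gamma/b)$ on average, by Eq. (20). The inner lines contribute at most $C/L$, except with probability $Cb^{-1/4}$, by Eq. (16). In the retained range, $\varphi(s)\simeq\Lambda/\pi s^2$ uniformly.

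Apply Sec. V B with $w=b/\rho=o(\Gamma)$ and let $b\to\infty$:

$$-\ln\mathbb Ee^{-\lambda\Gamma^2\sigma/\Lambda L}\to\int dt\,\mathbb E\big[1-e^{-\lambda Y^2/4\pi t^2}\big]=\sqrt\lambda\;\mathbb EY=\frac{\sqrt\lambda}3.$$

The function $e^{-\sqrt\lambda/3}$ is the Laplace transform of $1/(18\xi^2)$.

### D. Typical value

Convergence in law does not by itself control $\mathbb E\ln\sigma$. Put $\sigma_*=\Gamma\min(1,\rho)$, which is bounded below because $L\ge a\Gamma^2$. It suffices to show that $\ln(\sigma/\sigma_*)$ is uniformly integrable as $\omega\to0$.

*Upper tail.* Let $t$ be large. If $\rho\ge t^{-1/3}$, Eq. (20) gives $\mathbb E\sigma\le C\sigma_*t^{2/3}$. Otherwise take $w=t^{-1/3}/\rho$. Then $\mathbb E\sigma_{>w}\le C\sigma_*t^{2/3}$, and by Eq. (16) $\mu_w\le1$ except with probability $Ct^{-1/12}$. In both cases Markov's inequality gives

$$\mathbb P(\sigma>t\sigma_*)\le Ct^{-1/12}.$$

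*Lower tail.* Since $\sigma\ge c\mu_w/(Lw^2)$, Eq. (15) gives

$$\mathbb P(\sigma<c\Gamma/w)\le C/(\rho w)+C\Gamma^{-10}.$$

Apply Eq. (15) also at $\Gamma'\in[\sqrt\Gamma,\Gamma]$ with the window $c_0\Gamma'$, on which $\varphi\ge c/\Gamma^2$:

$$\mathbb P(\sigma<c\Gamma'^2/\Gamma^2)\le C\Gamma'^2/L+C\Gamma^{-5}.$$

Varying $w$ and $\Gamma'$ shows that $\mathbb P(\sigma<y)\le Cy/\sigma_*$ for all $y\ge1/\Gamma$.

The remaining event $\sigma<1/\Gamma$ has probability at most $C/\Gamma$. Every line has $E_m\le2$, so $\varphi(\Gamma_m-\Gamma)\ge cE_m/\Gamma^2$. Equation (4) and Jensen's inequality then give

$$\sigma\ge c\,\Gamma^{-2}\exp\Big(-\frac2L\sum_{j\ \rm odd}\zeta_j\Big).$$

By Cauchy–Schwarz, this event contributes $O(\Gamma^{-1/2}\ln\Gamma)$ to $\mathbb E|\ln(\sigma/\sigma_*)|$.

This proves uniform integrability, and with it (c) and the convergence of $\sigma_{\rm typ}$ in (a) and (b). The constant in (b) follows from $\mathbb E\ln\xi^2=-\gamma_E-\ln2$. ∎

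### E. The crossover function

Equation (19) has the form of Goody's random band model of molecular absorption [9]. The Lévy law for a sum of distant Lorentzians also appears in Anderson's work on localization [10].

The identity $\int dt\,(1+t^2)^{-1}e^{-2y/(1+t^2)}=\pi e^{-y}I_0(y)$, integrated over $y$, gives $\mathbb Ee^{-\lambda\mathcal S_g}=e^{-\Psi_g(\lambda)}$ with

$$\Psi_g(\lambda)=2g\,\mathbb E\big\{ye^{-y}[I_0(y)+I_1(y)]\big\},\qquad y=\frac{45\lambda Y^2}{14g}.$$

Here $I_0$ and $I_1$ are modified Bessel functions. Frullani's integral for the logarithm then yields

$$\ln\Phi(g)=\int_0^\infty\frac{d\lambda}\lambda\left(e^{-\lambda}-e^{-\Psi_g(\lambda)}\right).\tag{21}$$

Using the moments in Eq. (12),

$$\Phi(g)\simeq\frac{20e^{\gamma_E}}{7\pi}\,g\quad(g\to0),\qquad\Phi(g)=1-\frac{1143}{1372\,g}+O(g^{-2})\quad(g\to\infty).$$

Part (a) allows $L$ to grow arbitrarily fast. It therefore also covers the thermodynamic limit taken first:

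$$\lim_{\omega\to0}\ \limsup_{L\to\infty}\left|\frac{\sigma_{\rm typ}}{\sigma_{\rm av}}-1\right|=0.$$

The scaling plots of Ref. [4] compare sizes at fixed $\Gamma/\sqrt L$. Along that path, part (c) shows that $\sigma_{\rm typ}/\sigma_0$ decays as $L^{-1/2}$. For their largest chain ($L=2^{14}$, $\Lambda=0.4$, $v=1$), the point $\Gamma=\sqrt L$ has $g\approx0.01$, and $g$ exceeds 1 only for $\Gamma/\sqrt L\lesssim0.2$.

The Lévy law depends on the Lorentzian tails, but the crossover length does not. For a smooth line shape of compact support, Sec. V B gives self-averaging when $L\gg\Gamma^3$. When $a\Gamma^2\le L\ll\Gamma^3$, Eq. (16) gives $\sigma\to0$ in probability.

## VI. XXZ AND SPIN-1 CHAINS

This section assumes the standard SDRG fixed points [1,11,12] and the current renormalization of Refs. [2–4]. Its statements are not proved for the microscopic Hamiltonians.

A decimated bond of length $l$ produces lines of total weight $\beta^2l^2$, where $\beta$ is a spin matrix element. Let $\nu$ be the fraction of decimations that form singlets. The fixed-point distribution of logarithmic couplings is $P(\zeta)=P_0e^{-P_0\zeta}$, with $P_0=1/(\nu\Gamma)$ and $1/\psi=1+1/\nu$.

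The couplings are independent and each is unlikely to fall in the window. As in Sec. V B, the lines are then Poisson, with density $\rho=LP_0/\bar l$, where $\bar l\propto\Gamma^{1/\psi}$ is the mean bond length. Self-averaging sets in at $L\sim\Gamma^{1+1/\psi}$. For $\Gamma^{1/\psi}\ll L\ll\Gamma^{1+1/\psi}$, the integral in Sec. V C gives a Lévy law with

$$\sigma_{\rm typ}\simeq4e^{\gamma_E}(\rho\,\bar\beta\,\bar l_0)^2\Lambda/L,$$

where $\bar\beta$ and $\bar l_0$ are averages over the bonds being decimated.

Only the ratio $\bar l_0/\bar l$ is needed. A singlet decimation adds three lengths, while any other decimation gives half of its length to each neighbor. The first moment $m(\zeta)=\int dl\,l\,P(\zeta,l)$ therefore obeys

$$\partial_\Gamma m=\partial_\zeta m+P_0\left[2\nu\,m*P+(1-\nu)m\right]+m(0)\left[\nu\,P*P+(1-\nu)P\right],$$

where $*$ is convolution in $\zeta$. Substitution verifies the scaling solution $m\propto\Gamma^{1/\psi}(1+2\nu P_0\zeta)P(\zeta)$. Thus $\bar l_0/\bar l=1/(1+2\nu)$, and

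$$\sigma_{\rm typ}\simeq\frac{4e^{\gamma_E}\bar\beta^{\,2}}{\nu^2(1+2\nu)^2}\,\frac{\Lambda L}{\Gamma^2}.\tag{22}$$

For singlet pairs of spin $S$, as in the XXZ chain and the mesonic spin-1 phase, $\nu=1$ and $\beta^2=S(S+1)/3$. The prefactor in Eq. (22) is $4e^{\gamma_E}S(S+1)/27$, which agrees with the theorem at $S=1/2$.

In the baryonic spin-1 phase $\nu=1/2$, and the crossover length is $\Gamma^4$. The matrix elements of Ref. [4] give $\beta^2=2/3$ for singlets. For triplets they give $\beta^2=1/2$, after averaging over the three components, which are equally populated in a singlet ground state. The prefactor is $e^{\gamma_E}(7/6+2/\sqrt3)$.

## VII. CONCLUSIONS

Two lengths govern the conductivity of the random XX chain. Singlets of energy $\omega$ have size $\Gamma^2$, but those that resonate with the drive are a distance $\Gamma^3$ apart. Between these lengths a typical sample has no resonant singlet and responds only through the tails of other lines. Beyond $\Gamma^3$ it has many, and its conductivity equals the divergent average. There is no conflict with localization, because the absorption takes place within isolated singlets.

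The limit law at $L\sim\Gamma^2$, where only the order of $\sigma_{\rm typ}$ was found, is left for future work. So is a microscopic proof of the results of Sec. VI.

## APPENDIX A: STATISTICS OF THE RENORMALIZED BONDS

Let $\gamma_t=V_{1+t}$ be the unconstrained path. Observed every two steps, it is a symmetric walk with step $\zeta-\zeta'$. The following standard facts about such walks are used [13,14].

1. From height $y\ge0$, the walk reaches $D$ before turning negative with probability at most $C(1+y)/D$. It stays nonnegative for $t$ steps with probability at most $C(1+y)/\sqrt t$. Both bounds pass to $\gamma$ with other constants.
2. The record times and values $(t_k,\mathcal H_k)$ have i.i.d. increments. The variable $\mathcal H_1$ has an exponential moment, and its mean is denoted $\eta$. By duality, $\sum_{n\ge1}\mathbb E[F(n,\gamma_{2n});\gamma_2,\dots,\gamma_{2n}>0]=\sum_{k\ge1}\mathbb EF(t_k,\mathcal H_k)$ for $F\ge0$.
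3. The mean number of record values in a unit interval is bounded. By Blackwell's theorem, $\sum_k\mathbb EF(\mathcal H_k-u)\to\eta^{-1}\int F$ as $u\to\infty$, for continuous $F$ of compact support.

### 1. Independence of the slopes

The argument is the discrete analog of that of Neveu and Pitman [15]. For odd $\alpha$, cut the path between $T_\alpha$ and $T_{\alpha+1}$ at its successive record maxima. Call an excursion *deep* if it falls by $D$ before setting a new record, and *shallow* otherwise. Let $\pi_D$ be the probability of a deep excursion. Even $\alpha$ is the mirror image.

Each such piece is a string of shallow excursions followed by one deep excursion. The two parts are independent. Their laws are the unconstrained path probabilities multiplied by $\pi_D$ and by $1/\pi_D$, respectively. Different pieces are independent by the strong Markov property.

A slope consists of the deep excursion of one piece, called its *head*, followed by the shallow string of the next. The slopes are therefore i.i.d. up to sign and independent of $p_1^\infty$. The factors of $\pi_D$ cancel, so a rising slope satisfies

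$$\mathbb EF(\text{slope})=\sum_t\mathbb E\big[F(\gamma_{[0,t]});\ \gamma_{[0,t]}\text{ is admissible}\big].\tag{A1}$$

An admissible path starts at its minimum, ends at its maximum, rises by at least $D$, and never falls by $D$. This law is invariant under reversing the order of the steps.

Every stretch of $D^2$ steps contains a fall of size $D$ with probability at least $c$. Hence $(T_{\alpha+1}-T_\alpha)/D^2$ has uniformly exponential tails. By Donsker's theorem, $v(T_{\alpha+1}-T_\alpha)/D^2$ converges to the time at which reflected Brownian motion reaches 1, whose mean is 1. Since $\mathbb E\ell_\alpha=\mathbb E(T_{\alpha+1}-T_\alpha)$, Eq. (9) follows.

### 2. The head of a slope

Stop the path at the first $n$ with $\gamma_{2n-1}\ge D$ or $\gamma_{2n}<0$. The first alternative has probability $\pi_D$ and produces a head, of length $\ell^{\rm h}=2n-1$. Since $\mathbb En\le CD^2$, all steps up to this time are smaller than $(\ln D)^{3/2}$, except with a probability below any power of $1/D$.

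Optional stopping of $\gamma_{2n}$ gives $\pi_D\simeq\eta/D$. Now stop the martingale $\sinh(\kappa\gamma_{2n})/(\mathbb Ee^{\kappa\gamma_2})^n$, with $\kappa=\sqrt{2\lambda}/D$. By dominated convergence, the lower exit contributes $-\kappa\eta\,[1+o(1)]$. Therefore

$$\pi_D\sinh(\sqrt{2\lambda})\;\mathbb Ee^{-\lambda v\ell^{\rm h}/D^2}\simeq\sqrt{2\lambda}\,\eta/D,$$

which shows that $v\ell^{\rm h}/D^2\Rightarrow Y$.

### 3. Proof of Eq. (10)

For a rising slope, define

$$z=\sum_{0<2n<\ell}n^{1/4}\left[e^{-2\gamma_{2n}}+e^{-2(B-\gamma_{\ell-2n})}\right],$$

and use the mirror image for a falling one.

Given the path up to any stopping time, the mean number of admissible endpoints from then on with value in $I$ is at most a number $m_I$. For a unit interval, $m_I=C$ by fact 3. For $I=\mathbb R$, $m_I=1/\pi_D$, because a deep excursion ends admissibility. Equation (A1) and fact 1 give

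$$\mathbb P(\ell>kD^2,\ B\in I)\le Ce^{-ck}m_I/D,\qquad k=0,1,2,\dots$$

To bound $z$, use reversal symmetry and apply the Markov property at time $2n$. From there the path reaches $D$ before turning negative with probability at most $C(1+\gamma_{2n})/D$. Fact 2 then gives

$$\mathbb E[z;B\in I]\le\frac{Cm_I}D\sum_k\mathbb E\big[t_k^{1/4}e^{-\mathcal H_k}\big]\le\frac{Cm_I}D\,\mathbb Et_1^{1/4}\sum_kk\,(\mathbb Ee^{-\mathcal H_1})^{k-1}\le\frac{Cm_I}D.$$

Here $\mathbb Et_1^{1/4}$ is finite by fact 1.

Put $z^*=1+z_{\alpha-1}+z_\alpha+z_{\alpha+1}$, which bounds $Z_\alpha$ and $Z_{\alpha+1}$. Let $\zeta'$ be any variable with $B_\alpha\le\zeta'\le\tilde\zeta_\alpha$. On the event $e^j\le z^*<e^{j+1}$, the condition $\zeta'\in I$ confines $B_\alpha$ to $j+2$ unit intervals. Independence of the slopes and the inequalities of Markov and Cauchy–Schwarz yield

$$\mathbb E\big[(\ell_\alpha^*/D^2)^k;\ \zeta'\in I,\ e^j\le z^*<e^{j+1}\big]\le C_k(j+2)e^{-j/2}/D.\tag{A2}$$

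Summing over $j\ge0$ completes the proof of Eq. (10).

### 4. Proof of Eq. (11)

By Eq. (A2), one may restrict to $z^*\le b$ and $\ell_\alpha^*\le bD^2$, with an error in Eq. (11) that vanishes as $b\to\infty$. On this event,

$$|d_\alpha-\ell_\alpha|\le Cb(bD^2)^{3/4}=o(D^2).$$

Truncating each sum $Z$ to the sites within distance $2m$ of its extremum changes $\tilde\zeta_\alpha$ by at most $bm^{-1/4}$. Equation (A2) also applies to the truncated variable $\zeta'$. It thus suffices to prove Eq. (11) for $(\zeta',\ell_\alpha)$ at each fixed $m$.

Condition on the neighboring slopes and on the head. The steps of the head may be assumed smaller than $(\ln D)^{3/2}$. The remaining average is $\pi_D$ times a sum over the records of an unconstrained path that precede its first deep excursion. Only records in a bounded interval below height $2u$ contribute.

Consider the first time at which this path has either fallen by $D$ or run for $\delta D^2$ steps. By fact 1, it stays below $2u$ until then with probability at most $Cu/(D\sqrt\delta)$, which tends to zero. By fact 3, the later records then contribute $o(1)$ to the sum. Since $\delta$ is arbitrary, one may drop the shallowness constraint and replace $\ell_\alpha$ by $\ell^{\rm h}$.

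Records with index $k<m$ are negligible, because they would have to exceed $u/2$. For $k\ge m$, write

$$\zeta'-D=\mathcal H_{k-m}+\Xi.$$

The variable $\Xi$ depends only on the head, the neighboring slopes and the last $m$ excursions. These are independent of $\mathcal H_{k-m}$, and their joint law does not depend on $k$. Moreover, $\Xi\le u/2$ with probability tending to one.

By Blackwell's theorem, the sum over $k$ equals $\eta^{-1}\int ds\,\mathbb EF(s,v\ell^{\rm h}/D^2)+o(1)$. Since $D\pi_D\to\eta$ and $v\ell^{\rm h}/D^2\Rightarrow Y$, Eq. (11) follows.

## APPENDIX B: DERIVATION OF THE RENORMALIZED KUBO FORMULA

### 1. Sizes of the clusters

Let $j_\alpha\ge0$ be the number of consecutive active half-line bonds starting at $\alpha$, and put

$$\Delta_\alpha=p^\infty_{\alpha+j_\alpha+3}-p^\infty_{\alpha-1}.$$

Only the last bond of the finite chain can differ in activity from its half-line counterpart. A cluster starting at orbital $\alpha$ therefore has at most $j_\alpha+2$ orbitals and diameter at most $\Delta_\alpha$. For small $c_0$ the sum over the values of $j_\alpha$ converges geometrically, and Eqs. (9) and (10) give

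$$\mathbb E\big[(j_\alpha+2)^k\Delta_\alpha^k;\ j_\alpha\ge j\big]\le C_k\Gamma^{2k}(M/\Gamma)^j,\qquad j=0,2.\tag{B1}$$

### 2. Comparison of the resolvents

Measure energies in units of $\omega$. By Eq. (8), the entries of $R$ are then at most $e^{-M}$. Write $\tilde h=h_0+W$, where $W$ contains the inactive bonds. Their couplings are also at most $e^{-M}$.

For any operator, set $\dot O=[x,O]$ and $\|O\|_k=(L^{-1}\mathbb E\,\mathrm{tr}|O|^k)^{1/k}$. These norms obey Hölder's inequality. Define the contractions

$$r=(h-i)^{-1},\qquad\tilde r=\Pi(\tilde h-i)^{-1}\Pi,\qquad r_0=\Pi(h_0-i)^{-1}\Pi,$$

$$q=1+ir=(1-iG)^{-1},\qquad\tilde q=1+i\tilde r=(1-i\tilde G)^{-1}.$$

The operators $R$ and $r_0$, and the even-bond and odd-bond parts of $W$, are block diagonal over sets of lattice sites. Each has at most $L+1$ blocks, whose diameters are bounded by the $\Delta_\alpha$. On a block of diameter $\Delta$, the norm of $R$ is at most $\Delta e^{-M}$, and commuting with $x$ multiplies a norm by at most $\Delta$. Equation (B1) gives, for every $k$,

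$$\|\dot r_0\|_k\le C_k\Gamma^C,\qquad\|R\|_k+\|\dot R\|_k+\|W\|_k+\|\dot W\|_k\le C_k\Gamma^Ce^{-M}.$$

The resolvent identities and their commutators with $x$ are

$$r-\tilde r=qR\tilde q,\qquad \dot r=(1+iqR)\,\dot{\tilde r}\,(1+iRq)+q\dot Rq,$$

$$\tilde r-r_0=-\tilde rWr_0,\qquad\dot{\tilde r}=(1-\tilde rW)\,\dot r_0\,(1-W\tilde r)-\tilde r\dot W\tilde r.$$

Hölder's inequality now yields

$$\|r-r_0\|_3+\|\dot r-\dot r_0\|_3\le C\Gamma^Ce^{-M}.\tag{B2}$$

### 3. Comparison of the spectral sums

Choose smooth functions $0\le\chi_-\le\mathbf 1_{(0,\infty)}\le\chi_+\le1$ that vary on the scale $e^{-w}$ and equal the step function for $|\epsilon|\ge e^{-w}$. Define

$$F_\pm(\epsilon,\epsilon')=f_w\Big(\ln\frac2{\epsilon-\epsilon'}\Big)\chi_\pm(\epsilon)\chi_\pm(-\epsilon')$$

for $\epsilon>\epsilon'$, and $F_\pm=0$ otherwise. With $\Sigma(F)=\sum_{ab}|x_{ab}|^2F(\epsilon_a,\epsilon_b)$, Eq. (2) gives

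$$\Sigma(F_-)\le\mu(f_w)\le\Sigma(F_+).$$

The operator $U=1+2ir$ is unitary, with eigenvalues $e^{i\vartheta}=(\epsilon+i)/(\epsilon-i)$. In its eigenbasis, $|\dot U_{ab}|=|x_{ab}||e^{i\vartheta_a}-e^{i\vartheta_b}|$. Hence

$$\Sigma(F_\pm)=\sum_{m,n\in\mathbb Z}c^\pm_{mn}\,\mathrm{tr}\big[U^m\dot UU^n(\dot U)^\dagger\big],\tag{B3}$$

where $c^\pm_{mn}$ are the Fourier coefficients of $F_\pm/|e^{i\vartheta}-e^{i\vartheta'}|^2$.

On the support of $F_\pm$, one has $|\epsilon|,|\epsilon'|\le3e^w$ and $\epsilon-\epsilon'\ge2e^{-w}$. The function being expanded is thus smooth on the torus, and its derivatives up to order four are bounded by $Ce^{Cw}$. It follows that

$$\sum_{m,n}(1+|m|+|n|)\,|c_{mn}^\pm|\le Ce^{Cw}.$$

Let $\Sigma_0$ be Eq. (B3) evaluated with the unitary $U_0=1+2ir_0$. Use $\|U^m-U_0^m\|_3\le|m|\,\|U-U_0\|_3$, Eq. (B2) and Hölder's inequality. For $K$ large enough,

$$\mathbb E|\Sigma(F_\pm)-\Sigma_0(F_\pm)|\le CL\Gamma^Ce^{Cw-M}\le CL\Gamma^{-10}.$$

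Let $\mathcal E$ be the sum of the two absolute differences.

It remains to evaluate $\Sigma_0$. States orthogonal to the orbitals have $\vartheta=0$, where $F_\pm$ vanishes. Since $\Pi x\Pi$ is diagonal in the orbitals, only pairs of states in the same cluster contribute:

- A single orbital contributes nothing.
- An isolated bond has energies $\pm e^{\Gamma-\tilde\zeta_\alpha}$ and a matrix element of modulus $|d_\alpha|/2$. It contributes $A_\alpha$ for both $F_+$ and $F_-$.
- A long cluster contributes between $0$ and $n\Delta^2$.

This proves Eq. (13).

## APPENDIX C: SUMS OVER BONDS AND BOUNDARY TERMS

### 1. Bulk bonds

The bonds $2\le\alpha\le N-3$ coincide with those of the half-line. Let $N'$ be the largest $\alpha$ with $p^\infty_{\alpha-1}\le L$, so that $N\le N'\le N+2$. Equation (9), Chebyshev's inequality and the elementary renewal bounds give

$$\mathbb EN'\le C(1+L/\Gamma^2),\qquad\mathbb P(N-3<\bar N/2)\le C/\bar N,$$

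and $\mathbb E|N'-\bar N|=o(\bar N)$ when $L\gg\Gamma^2$.

The event $\alpha\le N'$ is independent of the slopes from $\alpha-1$ onward, so averages of sums over $\alpha\le N'$ factorize. For $L\ge a\Gamma^2$, Eqs. (10) and (B1) give two bounds:

- The mean sum of the bulk $A_\alpha$ is at most $CLw\Gamma$.
- The mean contribution of the long bulk clusters to Eq. (13) is at most $CLM^2$. The same bound holds for the sum of $A_\alpha$ over non-isolated bulk bonds.

### 2. Boundary bonds

Let $\mathcal B$ be the sum of $n\Delta^2$ over the clusters that contain one of the bonds $1$, $N-2$, $N-1$. Reflection symmetry and Eq. (B1) give $\mathbb E\mathcal B^2\le C\Gamma^8$. In addition,

$$\mathbb P(\mathcal B\ne0)\le C\sqrt{M/\Gamma}.\tag{C1}$$

By reflection, it suffices to bound the probability that bond 1 or bond 2 is active. If $T_2\le L$, these bonds have their half-line heights, and the probability is at most $CM/\Gamma$.

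Otherwise only bond 1 can exist. For it to be active, $V$ must stay below $V_{T_1}+2M$ on $[T_1,L]$. By fact 1 of Appendix A, the probability of this is at most

$$\mathbb P(L-t<T_1\le L)+CM/\sqrt t$$

for any $t\ge1$. The mean number of records in $t$ consecutive steps is at most $C\sqrt t$. Thus $p_1^\infty$ lies in a given interval of length $t$ with probability at most $C\pi_D\sqrt t$. The same holds for $T_1$, because $T_1-p_1^\infty$ is independent of $p_1^\infty$. The choice $t=M\Gamma$ proves Eq. (C1).

### 3. Proof of Eqs. (14)–(17)

For upper bounds on $\mu_w$, take $f=1$ on $[-\frac12,\frac12]$ and double the window.

*Equation (14).* For $L\ge\Gamma^2$, add the bulk and boundary bounds. For $L<\Gamma^2$, use $\Delta^2\le L\Delta$ for every cluster, together with $\mathbb EN'\le C$ and Eq. (B1).

*Equation (15).* Equation (11), summed over the window, gives $\mathbb EA_\alpha\simeq(7/180v^2)\,w\Gamma^3\int f$ along every sequence with $w=o(\Gamma)$. Requiring the bond to be isolated lowers this mean by at most $C\Gamma^2M^2$. For small $c_0$, the isolated terms therefore have mean at least $cw\Gamma^3$. Their second moment is at most $Cw\Gamma^7$, and each depends on three consecutive slopes.

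By Chebyshev's inequality, their sum over $2\le\alpha\le\bar N/2$ exceeds $cLw\Gamma$ except with probability $C/(\rho w)$. These are all bulk bonds except with probability $C/\bar N\le C/(\rho w)$. Markov's inequality for $\mathcal E$ completes the proof.

*Equation (16).* One may assume $\rho w\le1$. If $\mu_w>1$, then at least one of four events occurs:

- Some bulk $A_\alpha$ is nonzero, with probability at most $C\rho w$.
- There is a long bulk cluster, with probability at most $C\rho M^2/\Gamma$.
- $\mathcal B\neq0$, with probability at most $C\sqrt{M/\Gamma}$.
- $\mathcal E>1$, with probability at most $CL\Gamma^{-10}$.

Each bound is at most $C(\rho w)^{1/4}$, since $M^2\le Cw\Gamma$ and $1/\Gamma\le C\rho$.

*Equation (17).* Its hypotheses imply $L\gg\Gamma^2$ and $\Gamma^4\le CLw\Gamma$. Long clusters and non-isolated bonds contribute $O(LM^2)$ on average. By Eq. (C1) and Cauchy–Schwarz, $\mathbb E\mathcal B\le C\Gamma^4(M/\Gamma)^{1/4}$. Both are $o(Lw\Gamma)$.

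It remains to change the upper limit of the sum from $N-3$ to $\bar N$. Every $\alpha$ with $N-3<\alpha\le N'$ satisfies $p^\infty_{\alpha-1}\le L<p^\infty_{\alpha+4}$. An interval of length $t$ contains on average at most $C(1+t/\Gamma^2)$ extrema. By independence and Eq. (10), these terms have total mean at most $Cw\Gamma^3=o(Lw\Gamma)$. Finally, replacing $N'$ by $\bar N$ costs $\mathbb EA_\alpha\,\mathbb E|N'-\bar N|=o(Lw\Gamma)$.

## REFERENCES

[1] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994); **51**, 6411 (1995).

[2] K. Damle, O. Motrunich, and D. A. Huse, Phys. Rev. Lett. **84**, 3434 (2000).

[3] O. Motrunich, K. Damle, and D. A. Huse, Phys. Rev. B **63**, 134424 (2001).

[4] L. F. C. Faria, V. L. Quito, J. C. Getelina, J. A. Hoyos, and E. Miranda, arXiv:2312.07474.

[5] M. Kotowski and B. Virág, arXiv:1602.06626.

[6] A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008).

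[7] D. Marković and H. Schulz-Baldes, arXiv:2609.28688.

[8] P. Le Doussal, C. Monthus, and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999); O. Collin, G. Giacomin, and Y. Hu, arXiv:2401.03927.

[9] R. M. Goody, Q. J. R. Meteorol. Soc. **78**, 165 (1952).

[10] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[11] K. Damle and D. A. Huse, Phys. Rev. Lett. **89**, 277203 (2002); J. A. Hoyos and E. Miranda, Phys. Rev. B **70**, 180401 (2004).

[12] V. L. Quito, J. A. Hoyos, and E. Miranda, Phys. Rev. Lett. **115**, 167201 (2015).

[13] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chaps. XI, XII and XVIII.

[14] G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010), Chap. 5.

[15] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Mathematics Vol. 1372 (Springer, 1989), p. 239.
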